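# Light Squeezing at the Heisenberg Limit in a Kicked Kerr Oscillator

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how deeply and how fast a kicked Kerr oscillator can squeeze light if its mean photon number never exceeds $N$. We prove that a suitable train of kicks reduces a quadrature variance to $O(1/N)$ of the vacuum level in the time $[\frac12\ln N+O((\ln\ln N)^3)]/\kappa N$, where $\kappa$ is the Kerr constant. No train can improve the order of this variance or the leading term of this time. The kicks remove the bending of the wave packet that limits ordinary Kerr squeezing to $N^{-1/3}$. We also construct periodic trains, independent of $N$, for which squeezing follows the Lyapunov law down to $N^{-1+\eta}$, for any given $\eta>0$.

## I. Introduction

Classical instability is a useful resource in quantum optics, because a flow that stretches a wave packet in one direction compresses it in another. Alekseev and Peřina [1] developed this idea for systems at the transition to chaos, taking the kicked Kerr oscillator as their example (see also [2]). In the first order of the $1/N$ expansion, they found that the squeezed variance $S$ follows the local Lyapunov instability and decreases exponentially. By extending this law to the logarithmic time at which the packet delocalizes, they obtained the rough estimate $S\simeq1/N$. This is the order of the Heisenberg limit for $N$ photons.

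The linearized law does not show that this level can be reached, since a long packet bends. In units where the classical amplitude is of order one, a packet of length $\ell$ has the quantum width $1/N\ell$. A curvature of order one spreads it over the distance $\ell^2$. The two become equal already at $S\simeq N^{-1/3}$, which is the known limit of the free Kerr effect [3]. A parametric amplifier with a coherent pump of $N$ photons stops at $N^{-1/2}$ [4]. In a recent experiment with an alternately displaced Kerr cavity, the saturation of squeezing was traced to the Kerr nonlinearity itself [5].

In this paper we prove that kicks can remove the bending at almost no cost in time. Let $t_N$ be the least time, in units of $1/\kappa N$, needed to reach $S\le C_0/N$ while the mean photon number stays at most $N$. For a sufficiently large constant $C_0$ we show that

$$
\tfrac12\ln N-\ln\ln N-O(1)\le t_N\le\tfrac12\ln N+O\big((\ln\ln N)^3\big). \tag{1}
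$$

Both bounds hold for the exact quantum evolution.

The construction rests on three ideas.

(i) A stretched packet follows an arc of the unstable manifold. To reach the Heisenberg limit, one must straighten an arc of finite length with an accuracy of at least $1/N$.

(ii) The available Hamiltonians have no invariant straight line, but some have an invariant circle, along which they generate Möbius maps. In coordinates moving with these maps, a kick acts as a potential with a movable complex pole. By Cauchy's formula, such kicks cancel any small analytic deformation of the arc to first order. Repetition converges as in Newton's method, so $O(\ln\ln N)$ repetitions suffice.

(iii) The same procedure can lengthen the core of the packet while its tails stay on the controlled arc. This removes the last logarithmic factor from $S$.

Several ingredients are known. The saddle that gives the fastest initial Kerr squeezing was found by Opatrný [6]. Alternating displacements were used to engineer Kerr Hamiltonians in [5,7]. Our circle-preserving Hamiltonians are classical versions of the photon blockade Hamiltonian of [8]. Stretched packets were described as WKB states in [9,10]. Newton iteration on shrinking complex domains goes back to Kolmogorov [11], and related iterations are used in control theory [12]. To our knowledge, the procedures (ii) and (iii) and the result (1) are new.

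Section II introduces the model and a semiclassical description of long packets. Section III derives the limits on squeezing and compares them with earlier approaches. Section IV shows that they are attained. Section V treats periodic kicks, and Sec. VI concludes. Two technical proofs are given in the Appendices.

## II. Semiclassical dynamics of a long wave packet: General formalism

We use the scaling of [1] for a mode $b$ with the Kerr energy $\frac\kappa2b^{\dagger2}b^2$, $\kappa>0$. Put

$$
\hbar=1/N,\qquad a=b/\sqrt N=(\hat x+i\hat p)/\sqrt2,\qquad[\hat x,\hat p]=i\hbar ,
$$

and measure time in units of $1/\kappa N$. The classical amplitude is $z=(x+ip)/\sqrt2$. Between kicks, $i\hbar\,\partial_t\psi=\hat H\psi$, where $\hat H$ is the Weyl quantization of

$$
H=\Delta|z|^2+\tfrac12|z|^4 . \tag{2}
$$

Normal ordering would only shift $\Delta$ by $1/N$.

A kick is an instantaneous displacement $a\to a+f$. We may choose the times and the complex amplitudes of finitely many kicks. The initial state is coherent. A train of kicks is *allowed* if $\langle b^\dagger b\rangle\le N$ at all times. The principal squeezing is

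$$
S=\min_\theta\operatorname{Var}\big(be^{-i\theta}+b^\dagger e^{i\theta}\big)\le\frac2\hbar\|\hat p\psi\|^2 . \tag{3}
$$

The letter $C$ denotes constants independent of $N$, which may change from line to line.

It is convenient to enlarge the set of operations. A *pulse* is the evolution under a constant Hamiltonian

$$
H=\tfrac14|z+c_+|^4+\tfrac14|z+c_-|^4+\Omega|z|^2+2\operatorname{Re}(\bar fz). \tag{4}
$$

Apart from a constant and terms of the last two types, this equals

$$
\tfrac12|z|^4+2|z|^2\operatorname{Re}(\bar cz)+\operatorname{Re}(\bar wz^2),\qquad c_\pm=c\pm\sqrt{w-c^2}. \tag{5}
$$

A *protocol* is a finite sequence of pulses and instantaneous rigid motions $z\to e^{i\theta}z+f$. Its quantum evolution $\psi(t)$ starts from the vacuum. The next lemma, proved in Appendix A, says that protocols add nothing to the power of kicks.

**Lemma 1.** *Fix $N$, $\Delta$ and a protocol. There are kick trains of the same duration whose final $S$ is arbitrarily close to that of the protocol. Their $\langle a^\dagger a\rangle$ exceeds the maximum of $\|(a+c_\pm)\psi(t)\|^2$ over the pulses by an arbitrarily small amount.*

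Our protocols will have bounded parameters, duration $O(\ln N)$, and a number of elements bounded by a power of $\ln N$. Appendix A also shows that their propagators are then bounded by a fixed power of $N$ in the norm $\|\chi\|_1^2=\|a\chi\|^2+\|\chi\|^2$.

Let the classical flow of such a protocol carry an arc $(x(s,t),p(s,t))$, $|s|\le\ln N$. We may view it in a linear canonical frame that starts at the identity and absorbs the instantaneous rotations. We require the matrix of the frame, and its rate of change during pulses, to be bounded. In this frame $H$ is still a real quartic polynomial with bounded coefficients.

Call a function of $s$ *tame* if it and each of its $s$-derivatives are bounded by $N^{o(1)}$, uniformly in $s$ and $t$.

**Lemma 2.** *Let the arc stay bounded and form a graph $p=G(x,t)$ with $x_s>0$. Suppose that, for some scale $\hbar^{1/2}\le\ell(t)\le1$, the functions*

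$$
x_s/\ell,\qquad\ell/x_s,\qquad H_{pp}/\ell,\qquad\partial_x^jG\quad(j\ge0)
$$

*are tame on the arc. Let $x(s,0)=\hbar^{1/2}s+\hbar\times$tame, and let $G(x,0)=O(x^2)$ be a fixed analytic function. Then, for every $k$,*

$$
\psi=e^{i\mathcal A/\hbar}x_s^{-1/2}B(s,t)+O(N^{-k}),\qquad B=\pi^{-1/4}e^{-s^2/2}+\hbar^{1/2}\times\text{tame}. \tag{6}
$$

*Here $\mathcal A_x=G$, the function $B$ is supported in $|s|<\ln N$, and the remainder is measured in $\|\cdot\|_1$.*

*Proof.* The graph is carried by the flow, so $\mathcal A$ can be chosen to solve the Hamilton–Jacobi equation. Substitute the main term of (6) into the Schrödinger equation. For Weyl ordering, the terms of first order in $\hbar$ reduce to $\partial_tB$ at fixed $s$. What remains is

$$
\partial_tB=\mathcal LB,\qquad\mathcal L=x_s^{1/2}\sum_{n=2}^4\sum_{j=0}^n\hbar^{n-1}c_{nj}\,(x_s^{-1}\partial_s)^j\,x_s^{-1/2}.
$$

The $c_{nj}$ are polynomials in $x$, $G$ and the derivatives of $G$, and $c_{22}=\frac i2H_{pp}$.

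A term of $\mathcal L$ has the size $\hbar^{n-1}\ell^{-j}\times$tame. This is at most $\hbar^{1/2}\times$tame unless $n=j=2$. In that case the hypothesis on $H_{pp}$ supplies the missing factor $\ell$. Thus all coefficients of $\mathcal L$ are $\hbar^{1/2}\times$tame. Translations preserve the form (6) and leave $B$ unchanged.

Initially $\mathcal A/\hbar=\hbar^{1/2}\times$tame. The vacuum therefore has the form (6), with an amplitude $B_0$ smoothly cut off for $|s|>\frac12\ln N$. The cutoff error is smaller than any power of $N^{-1}$.

Put $B_{j+1}=\int_0^t\mathcal LB_j\,dt'$. Then $B_j=\hbar^{j/2}\times$tame. A sufficiently long finite sum $B=\sum B_j$ solves the equation up to any prescribed power of $\hbar$. Duhamel's formula and the bound on the propagator give (6). ∎

Differentiating (6), we obtain

$$
\|(a+c)\psi\|\le\big\|(z(s)+c)B\big\|+N^{-1/2+o(1)}, \tag{7}
$$

$$
\|\hat p\psi\|\le\|GB\|+\hbar\Big\|\frac{B_s}{x_s}-\frac{x_{ss}B}{2x_s^2}\Big\|+O(N^{-k}), \tag{8}
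$$

with the norms on the right taken in $L^2(ds)$. The first term in (8) is the noise caused by bending. The second is the quantum width.

The basic application is a saddle,

$$
H=\lambda xp+\text{cubic and quartic terms}, \tag{9}
$$

with constant or periodic coefficients. Its unstable manifold is an analytic graph $G=O(x^2)$. By Poincaré's linearization theorem it has an analytic parameter $\xi$ with $\dot\xi=\lambda\xi$ and $x=\xi+O(\xi^2)$. Take the arc

$$
\xi=\ell s,\qquad\ell=\hbar^{1/2}e^{\lambda t}. \tag{10}
$$

Since $H_{pp}$ vanishes at the origin, Lemma 2 applies as long as $\ell\ln N$ is below a small constant.

## III. Limits of squeezing and comparison with other approaches

**Theorem 1.** *For large $N$, every allowed train satisfies $S\ge1/(4N+2)$ at all times, and*

$$
S(t)\ge C^{-1}e^{-2t}\qquad\text{for}\quad t\le\tfrac12\ln N-\ln\ln N-C. \tag{11}
$$

*The constant does not depend on the train.*

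*Proof.* Two conjugate variances have a sum at most $4N+2$ and a product at least 1. This gives the first bound.

For the second, put $\tilde b=b-\sqrt Nz(t)$. Choose the classical trajectory $z(t)$ so that the kicks and all terms linear in $\tilde b$ disappear from the generator. The only terms that change $n=\tilde b^\dagger\tilde b$ are

$$
\tfrac12z^2\tilde b^{\dagger2}+N^{-1/2}z\,\tilde b^{\dagger2}\tilde b+\text{H.c.}
$$

Let $n_*=\lceil N/\ln^2N\rceil$, $\nu=(n_*/N)^{1/2}$ and $W=1+\langle\min(n,n_*)\rangle$. Then $W(0)=1$, and the Fock amplitudes $\psi_n$ satisfy

$$
\begin{aligned}
\dot W&\le\sum_{n<n_*}\Big[|z|^2\big(n+\tfrac32\big)\big(|\psi_n|^2+|\psi_{n+2}|^2\big)+|z|\nu n\big(|\psi_n|^2+|\psi_{n+1}|^2\big)\Big]\\
&\le2\big(|z|^2+\nu|z|\big)W .
\end{aligned}
$$

Project the identity $\sqrt Nz\psi=b\psi-\tilde b\psi$ onto $n<n_*$. The photon constraint gives $|z|(1-W/n_*)^{1/2}\le1+\nu$. Hence, while $W\le n_*/100$,

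$$
\dot W\le2W(1+C\nu+CW/n_*).
$$

Separating variables and using $\nu\ln n_*=O(1)$, we find $W\le Ce^{2t}$. By continuity this holds throughout the interval in (11).

Let $\phi$ be the projection of $\psi$ onto $n<100W$. Markov's inequality gives $\|\psi-\phi\|\le1/10$. In the representation of any quadrature $Y=(\tilde be^{-i\theta}+\text{H.c.})/\sqrt2$,

$$
\max|\phi|^2\le\|\phi\|\,\|\phi'\|\le(200W+1)^{1/2}.
$$

For the optimal $\theta$, Chebyshev's inequality places a probability of at least $3/4$ in an interval of length $\sqrt{8S}$. Therefore

$$
\tfrac{\sqrt3}2-\tfrac1{10}\le\big[8S(200W+1)\big]^{1/4},
$$

so that $S\ge1/CW$. ∎

Throughout the interval in (11) we have $NS\ge C^{-1}\ln^2N$. This proves the lower bound in (1).

The rate 2 in (11) agrees with the initial rate found in [6], where the packet is assumed to remain elliptical. Theorem 1 needs no assumption on the shape of the state. For free Kerr evolution, the formula of [3] reads $S\approx1/4t^2+2t^4/N$ in our units. Its minimum, of order $N^{-1/3}$, occurs at $t\simeq N^{1/6}$. The control schemes of [7,8] gain speed and accuracy from large displacements, which count against $N$ here.

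For collective spins, Heisenberg scaling is given by two-axis twisting [13], which can be simulated with pulses [14]. Its separatrices are great circles and so do not bend. That mechanism is absent in the plane: the Hamiltonian (4) is not constant on any straight line, because of its quartic term.

## IV. Squeezing at the Heisenberg limit

**Theorem 2.** *There is a constant $C_0$ such that, for all large $N$ and any $\Delta$, some allowed train reaches*

$$
S\le\frac{C_0}N\qquad\text{at a time}\quad t\le\tfrac12\ln N+C_0(\ln\ln N)^3 .
$$

We first solve the classical problem of moving one analytic arc onto another. We then return to the quantum state.

### A. Control of finitely many Taylor coefficients

The pulses

$$
H_c=\tfrac12\big(|z+c|^2-|c|^2\big)^2,\qquad|c|\le\tfrac12, \tag{12}
$$

leave the origin fixed. Although their Kerr term has only one sign, they suffice for local control. The following lemma is proved in Appendix B.

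**Lemma 3.** *Given $m$ and an area-preserving analytic map near the origin that fixes it, some finite sequence of pulses (12) and rotations has the same Taylor polynomial of degree $m$.*

### B. Removal of a small deformation

Put $\rho=1/4$ and use the action-angle variables $z=(\rho^2+J)^{1/2}e^{-i\varphi}$. We parametrize the circle $J=0$ by $\xi=\tan(\varphi/2)$, that is, by

$$
\zeta(\xi)=\rho\,\frac{1-i\xi}{1+i\xi}.
$$

Consider the Hamiltonian

$$
H=\tfrac12J^2+J\big[u+(1+J/\rho^2)^{1/2}(u\cos\varphi+v\sin\varphi)\big],\qquad|u+iv|=\tfrac1{10}. \tag{13}
$$

It is a pulse with $w=0$ and $c=(u-iv)/2\rho$, so $|c_\pm|<0.3$. It preserves the circle, on which $\dot\xi=u+v\xi$.

We follow this motion with a point $q$ of the upper half-plane, which obeys $\dot q=-(u+iv)\operatorname{Im}q$. During a pulse, $q$ moves along a straight segment with hyperbolic speed $1/10$. Any polygonal path can be produced in this way. Define canonical coordinates by $X=\operatorname{Re}q+\xi\operatorname{Im}q$ and $P\,dX=J\,d\varphi$. Explicitly,

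$$
e^{-i\varphi}=-\frac{X-\bar q}{X-q},\qquad J=\frac{(X-q)(X-\bar q)}{2\operatorname{Im}q}\,P. \tag{14}
$$

This moving frame removes the part of (13) linear in $J$. The remaining Hamiltonian is

$$
\mathcal H=\tfrac12J^2+J\big[(1+J/\rho^2)^{1/2}-1\big](u\cos\varphi+v\sin\varphi)=O(P^2). \tag{15}
$$

The kick $z\to z-if$ is the unit-time flow of $V=2\operatorname{Re}(\bar fz)$. By (14),

$$
V(X,0)=\text{const}+\frac\alpha{X-q}+\frac{\bar\alpha}{X-\bar q},\qquad\alpha=-2i\rho\bar f\operatorname{Im}q. \tag{16}
$$

Thus we control both the position of the pole and its residue.

**Lemma 4.** *There is an absolute constant $k_0$ with the following property. Let $r\le1/2$, $d\le r/20$ and $\epsilon\le1/e$. Let $K$ be the least odd integer not below $d^{-1}\ln(1/\epsilon)$, and suppose that $K^{k_0}\epsilon\le1$.*

*At $q=i$, take a curve $P=G(X)$, where $G$ is analytic in $|X|<r$, real for real $X$, and bounded by $\epsilon$. Some protocol of duration $O(\ln K)$, with $O(K)$ elements, returns $q$ to $i$ and turns the curve into a graph over $|X|<r-5d$ with*

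$$
|G_{\rm new}|\le K^{k_0}\epsilon^2 .
$$

*For points starting in $|X|\le r-4d$, the coordinate $X$ changes by at most $K^{k_0}\epsilon$.*

*Proof.* Put $\Theta(X)=\int_0^XG=\sum\theta_nX^n$, so that $|\theta_n|\le\epsilon r^{-n}$. With $R=r-d$ and $q_k=Re^{i\pi(2k-1)/2K}$, form the discrete Cauchy integral

$$
\Theta_K(X)=\frac1{2K}\sum_{k=1}^{2K}\frac{q_k\Theta(q_k)}{q_k-X}=\sum_{n\equiv j\ ({\rm mod}\ 2K)}\pm\,\theta_nR^{n-j}X^j .
$$

The terms with $n=j$ sum to $\Theta$. In all other terms $\max(n,j)\ge2K$. For $|X|\le r-2d$, both $R/r$ and $|X|/R$ are at most $1-d$. Hence

$$
|\Theta_K-\Theta|\le2\epsilon d^{-2}(1-d)^{2K}\le2K^2\epsilon^3. \tag{17}
$$

The poles of $\Theta_K$ come in conjugate pairs. Up to a constant, $\Theta_K$ is therefore a sum of $K$ potentials $V_k(X,0)$ of the form (16), with $q=q_k$ and $\alpha=-q_k\Theta(q_k)/2K$.

Move $q$ from $i$ down to $iR$, which is one of the nodes. Go along the polygon through the nodes to $q_1$, then to $q_K$, and return to $i$ through $iR$. Apply the kick $V_k$ once at each $q_k$, $k\le K$. The hyperbolic length of this path is

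$$
O\Big(\ln\frac1R+\sum_{k\le K}\frac1k\Big)=O(\ln K).
$$

On the path, $|q|\ge R-d/2$ and $\operatorname{Im}q\ge K^{-2}$. For complex $|X|\le r-2d$, the functions $J/P$ and $e^{\pm i\varphi}$ are thus bounded by fixed powers of $K$. When $|P|$ is below a fixed negative power of $K$, we obtain

$$
|\mathcal H|\le K^C|P|^2,\qquad|V_k|\le K^C\epsilon,\qquad|V_k(X,P)-V_k(X,0)|\le K^C\epsilon|P|,
$$

with an absolute constant $C$. Cauchy's inequalities give the following estimates in $|X|\le r-3d$. During the pulses,

$$
|\dot X|\le K^C|P|,\qquad|\dot P|\le K^C|P|^2 .
$$

The $k$th kick changes $X$ by $O(K^C\epsilon)$ and changes $P$ by

$$
-\partial_XV_k(X,0)+O\big(K^C\epsilon(\epsilon+|P|)\big).
$$

Take $k_0$ large and start at $|X_0|\le r-4d$. By continuity, $|P|$ and $|X-X_0|$ stay below $K^C\epsilon<d/2$, so these estimates apply throughout. Summing them and using (17), we find

$$
P_{\rm final}=G(X_0)-\Theta_K'(X_0)+O(K^C\epsilon^2)=O(K^C\epsilon^2).
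$$

By Rouché's theorem, the map $X_0\mapsto X_{\rm final}$ has an analytic inverse on $|X|<r-5d$. This defines $G_{\rm new}$. ∎

### C. Transfer of an arc to the circle

**Lemma 5.** *Let $\gamma(s)$ be a real-analytic curve with $\gamma'(0)\ne0$, and let $\delta>0$ be sufficiently small. For every small $\epsilon$ there is a protocol, with classical map $\Phi$, such that*

$$
\Phi(\gamma(s))=\zeta(h(s))+O(\epsilon)\qquad\text{in }C^2[-3\delta,3\delta]. \tag{18}
$$

*The function $h$ is real for real $s$, analytic in $|s|<4\delta$, and satisfies $h(0)=0$ and $|h(s)-s|\le\delta^4$.*

*The protocol has bounded parameters and duration $O((\ln\ln\epsilon^{-1})^2)$. The number of its elements is at most a power of $\ln\epsilon^{-1}$. During its pulses, the image of $|s|\le3\delta$ satisfies $|z+c_\pm|\le3/4$, and the tangent turns by less than one radian along it.*

*Proof.* Fix an integer $m\ge\max(4k_0,10)$ and put $r=60\delta$. Any regular parametrized analytic curve can be mapped locally onto any other by an area-preserving map. Lemma 3 and two translations therefore carry $\gamma(s)$ to $\zeta(s)+O(s^{m+1})$. This part of the protocol does not depend on $\delta$ or $\epsilon$. For small $r$, the new curve is a graph with $|G|\le r^m$ on $|X|<r$.

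Now apply Lemma 4 repeatedly, with

$$
d_j=2^{-j}r/40,\qquad\epsilon_j=r^{m(3/2)^j}.
$$

The total loss of radius is at most $r/4$. For small $r$ we have $K_0\le r^{-2}$ and $K_{j+1}\le3K_j$. By induction, $K_j^{k_0}\le\epsilon_j^{-1/2}$. Hence step $j$ is permitted, and it reduces the error to $\epsilon_j^{3/2}=\epsilon_{j+1}$.

After $j_*=O(\ln\ln\epsilon^{-1})$ steps the error is below $\epsilon$. The duration is $\sum O(\ln K_j)=O(j_*^2)$, and there are $O(3^{j_*})$ elements. The total change of $X$ is at most $\sum\epsilon_j^{1/2}=O(\delta^5)$. A last short pulse (13) with $v=0$ translates $\xi$ so that $h(0)=0$. The error estimate holds for complex $|s|<4\delta$, and so it also holds in $C^2$ on the smaller real interval.

The last two assertions hold during the fixed initial part once $\delta$ is small. During the iterations, the real arc has $|X|\le r/19$, while $|q|\ge r/2$. Since $d\varphi/dX\le2/|X-q|$, it spans an angle less than $1/2$. On it, $J$ and $dJ/d\varphi$ are $O(K_j^C\epsilon_j)$, which is small for large $k_0$. Together with $\rho=1/4$ and $|c_\pm|<0.3$, this proves both assertions. ∎

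The transfer can be reversed. Let $\mathcal C$ denote complex conjugation. The map $\mathcal C\Phi^{-1}\mathcal C$ is again produced by a protocol, namely by the pulses $H(\bar z)$ and the corresponding rigid motions in reverse order. Its arcs are mirror images of the original ones, and $\mathcal C\zeta(\xi)=\zeta(-\xi)$.

### D. Proof of Theorem 2

The pulse with $c_+=c_-=e^{i\pi/4}$ and suitable $\Omega$, $f$ is

$$
H=xp+\tfrac12(x^2+p^2)(x+p)+\tfrac18(x^2+p^2)^2. \tag{19}
$$

This is the saddle of [6], with $\lambda=1$. Let $\gamma_1(\xi)$ be its unstable manifold, and put $\gamma_2(s)=\zeta(s+s^3)$ and $\gamma_3(s)=s$. Fix $\delta$ small enough for all three curves and set $\epsilon=N^{-2}$. Let $\Phi_i$ and $h_i$ be given by Lemma 5. The protocol has four stages.

1. *Stretching.* Apply (19) until the scale (10) reaches $\ell_1=\delta/(2\ln N)$. This takes the time $\frac12\ln N-\ln\ln N+O(1)$.

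2. *Transfer to the circle.* Apply $\Phi_1$. Up to the error in (18), the point $s$ of the arc is now at $\zeta(y_0)$, where $y_0=h_1(\ell_1s)\in[-\delta,\delta]$.

3. *Stretching of the core.* Apply $\Phi_2$, followed by the exact dilation $\xi\to(1+\delta^2/2)\xi$ generated by (13). On the circle this induces the map
$$
F(y)=(1+\delta^2/2)\,h_2(\sigma(y)),
$$
where $\sigma$ is the inverse of $s\mapsto s+s^3$. The map $F$ is increasing and has $F(0)=0$. Moreover,
$$
\mu\equiv F'(0)=1+\tfrac12\delta^2+O(\delta^3),\qquad F(\pm\delta)=\pm\big(\delta-\tfrac12\delta^3\big)+O(\delta^4).
$$
Thus it expands near zero but maps $[-\delta,\delta]$ into itself. Repeat it $L$ times, where $1\le\mu^L\ell_1<\mu$, so that $L=O(\ln\ln N)$.

4. *Straightening.* Apply $\mathcal C\Phi_3^{-1}\mathcal C$, which takes the arc to the real axis.

Stages 2–4 last for a time $\tau=O((\ln\ln N)^3)$. Their Hamiltonians have bounded coefficients, and the trajectories stay bounded. By Gronwall's inequality, every derivative of their flow and of its inverse is at most $Ce^{C\tau}=N^{o(1)}$. In particular, all errors (18) together displace the arc by only $N^{-2+o(1)}$ in $C^2$.

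In these stages we use the frame that rotates with the tangent at $s=0$. Its angular velocity is bounded. By the tangent condition of Lemma 5, the arc is a graph with $x_s\ge N^{-o(1)}$. Lemma 2 therefore applies, with the scale (10) in stage 1 and with $\ell=1$ afterwards.

At the end of the protocol, $G=O(N^{-2+o(1)})$. Up to an error of the same size in $C^2$,

$$
x(s)=\pm\sqrt2\,h_3^{-1}\big(-F^L(h_1(\ell_1s))\big). \tag{20}
$$

It remains to bound the derivatives of (20). Put $y_j=F^j(y_0)$. We have $|F(y)|\le\mu|y|(1+C|y|)$. By induction, $|y_j|\le2\mu^j|y_0|$ as long as $\mu^j|y_0|$ is below a fixed threshold. Above the threshold we use $|y_j|\le\delta$. Thus

$$
|y_j|\le C\min\big(1,\mu^{j-L}|s|\big),\qquad\sum_{j<L}|y_j|\le C\ln(2+|s|).
$$

Since $|\ln(F'(y)/\mu)|\le C|y|$, the ratio $(F^j)'(y_0)/\mu^j$ lies between $(2+|s|)^{-C}$ and $(2+|s|)^C$ for all $j\le L$. Also,

$$
\left|\frac{(F^L)''(y_0)}{(F^L)'(y_0)}\right|=\left|\sum_{j<L}\frac{F''(y_j)}{F'(y_j)}(F^j)'(y_0)\right|\le C\mu^L(2+|s|)^C .
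$$

The functions $h_1$ and $h_3$ are close to the identity in $C^2$, and $\mu^L\ell_1$ is of order one. Consequently,

$$
x_s^{-1}+|x_{ss}|\le C(2+|s|)^C. \tag{21}
$$

The Gaussian in (6) absorbs these powers of $s$. Equation (8) gives $\|\hat p\psi\|\le C\hbar$, and (3) then gives $S\le C/N$.

Finally, we check the photon number. By (7), $\|(a+c_\pm)\psi\|$ is at most $1+C/\ln N$ in stage 1 and at most $3/4+o(1)$ afterwards. Carry out the construction with $N'=N(1-C'/\ln N)$ in place of $N$. For large $C'$, the mean photon number then stays strictly below $N$. The change of the time unit adds only $O(1)$ to the duration. Lemma 1 converts the protocol into an allowed train. ∎

Theorems 1 and 2 together give (1).

## V. Example: periodically kicked Kerr oscillator

The train of Theorem 2 depends on $N$. We now return to a fixed periodic drive, as in [1], but allow several kicks per period. The correspondence between squeezing and local instability can then be made to hold almost down to the Heisenberg limit.

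**Theorem 3.** *For every $\eta\in(0,1)$ there are a detuning $\Delta$ and a periodic train, both independent of $N$, with the following property. The classical system has an unstable periodic orbit with Lyapunov exponent $\lambda>0$. For a coherent state centered on this orbit,*

$$
S(t)=[1+o(1)]\,e^{-2\lambda t},
$$

*uniformly over the multiples $t$ of the period for which $e^{-2\lambda t}\ge N^{-1+\eta}$. During this time the mean photon number stays below $N$.*

*Proof.* Take $m\ge2/\eta$. By Lemma 3, some protocol of duration $T$ agrees up to degree $m$ with the map $(x,p)\to(2x,p/2)$. Repeat it periodically and put $\lambda=(\ln2)/T$.

Each pulse (12) is exactly a free evolution combined with displacements and a rotation. Rotations about the center of the oscillator commute with free evolution and only change the phases of kicks. The net rotation per period can be absorbed into $\Delta$. We thus obtain a periodic train with finitely many kicks per period.

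Let $M(t)$ be the linearized flow at the origin. In the periodic frame $M(t)\operatorname{diag}(e^{-\lambda t},e^{\lambda t})$, the Hamiltonian has the form (9). Lemma 2 applies with $\ell=\hbar^{1/2}e^{\lambda t}\le N^{-\eta/2}$. By (7), the mean photon number is at most $[\frac14+o(1)]N$.

At multiples of $T$, the frame is the identity and $G=O(x^{m+1})$. The bending term in (8) is at most $\ell^{m+1}N^{o(1)}$. This is $o(\hbar/\ell)$, because $\ell^{m+2}\le N^{-1-\eta}$. Since $x_s=\ell[1+o(1)]$ and $x_{ss}=O(\ell^2)$, Eqs. (6) and (8) bound the covariance matrix $V$, in vacuum units, by

$$
V_{pp}\le[1+o(1)]e^{-2\lambda t},\qquad V_{xx}\le[1+o(1)]e^{2\lambda t}.
$$

The first inequality is the upper bound on $S$. The uncertainty relation $\det V\ge1$ forces $V_{xp}=o(1)$. The larger eigenvalue of $V$ is therefore at most $[1+o(1)]e^{2\lambda t}$, and $\det V\ge1$ gives the matching lower bound on $S$. ∎

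A fixed periodic train cannot make the unstable manifold exactly straight. If it did, the period map would send a whole line into a line, by analyticity. But at large $|z|$ this map changes $\arg z$ by $-T|z|^2+O(|z|)$ and changes $|z|$ by $O(1)$. The image of every line is therefore a spiral.

## VI. Conclusion

The level $S\simeq1/N$, estimated in [1] from the linearized dynamics, is attained by the exact quantum evolution of a suitably kicked Kerr oscillator. The least time needed is $[\frac12+o(1)]\ln N/\kappa N$. Almost all of it is spent on exponential stretching at the largest rate that the photon number permits. The removal of bending takes a vanishing fraction of the time. Fixed periodic trains reach every power of $N$ short of the Heisenberg limit.

The results are asymptotic and concern a lossless mode with instantaneous kicks. We have not optimized $C_0$, which is large in our construction, and we do not know whether the value $1/4$ permitted by Theorem 1 can be approached in logarithmic time. We have also not estimated the number of kicks used in Lemma 1. If a two-photon pump is available, the pulses (5) can be applied directly, and their number is only a power of $\ln N$.

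## Appendix A: Realization of protocols by kicks

Put $\|\chi\|_\Lambda^2=\|a\chi\|^2+\Lambda^2\|\chi\|^2$ for $\Lambda\ge1$. Free evolution and rotations preserve this norm. A bounded displacement changes it by a factor $1+O(1/\Lambda)$.

In terms of $a'=a+c$, the Hamiltonian of a pulse is $\frac12a'^{\dagger2}a'^2$ plus a polynomial of degree two with bounded coefficients. It is self-adjoint on the domain of $(a^\dagger a)^2$, and its evolution preserves the Schwartz space. The quartic term commutes with $a'^\dagger a'$, so

$$
\frac d{dt}\|a'\chi\|^2\le C\big(\|a'\chi\|^2+\|\chi\|^2\big).
$$

Choose $\Lambda$ equal to the number of elements of the protocol. The changes of $c$ and the rigid motions then contribute a bounded factor in total. In the norm $\|\cdot\|_1$, the propagator is therefore at most $C\Lambda e^{Ct}$. This is the bound used in Sec. II.

To prove Lemma 1, write

$$
\hat H=\tfrac12(\hat H_++\hat H_-)+\hat E ,
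$$

where $\hat H_\pm$ quantize $\frac12|z+c_\pm|^4$ and $\hat E$ generates rigid motions. Divide each pulse into $M$ steps. Replace a step of length $\tau$ by the successive evolutions under $\hat E,\hat H_+,\hat H_-,\hat H_+,\hat E$, for the times $\tau/2,\tau/4,\tau/2,\tau/4,\tau/2$.

Evolution under $\hat H_\pm$ is a free evolution with $\Delta=0$ between two opposite displacements. The total free time in a step is $\tau$. All rotations, including those needed to account for $\Delta$, can be moved to the end. This changes only the phases of the kicks, and a final rotation does not affect $S$. We have thus obtained a kick train of the same duration. Its first kick also brings the given coherent state to the required starting point.

At fixed $N$, the exact states form a compact set in the Schwartz space. By Taylor's formula, the symmetric product has a local error $O(M^{-3})$ in $\|\cdot\|_1$, and hence $O(M^{-2})$ in $\|\cdot\|_M$. Products of $O(M)$ factors are uniformly bounded in $\|\cdot\|_M$. The accumulated error is therefore $O(M^{-1})$.

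Inside a step, the state also tends uniformly to the exact one in $\|\cdot\|_1$. During an $\hat H_\pm$ interval, the physical state is this state displaced by $c_\pm$, up to a rotation. We omit the displacements after the last such interval. Both $S$ and the photon number are continuous in $\|\cdot\|_1$, which proves the lemma. ∎

## Appendix B: Proof of Lemma 3

The argument adapts a standard one for semigroups in nilpotent groups [15]. Let $\mathcal G_m$ be the connected Lie group of Taylor polynomials of degree $m$ of area-preserving maps that fix the origin. Its Lie algebra consists of the Hamiltonians with terms of degrees $2,\dots,m+1$. Let $\Gamma_m\subset\mathcal G_m$ be the semigroup produced by rotations and by the pulses

$$
H_c=\tfrac12|z|^4+2|z|^2\operatorname{Re}(\bar cz)+\operatorname{Re}(\bar c^2z^2)+|c|^2|z|^2 .
$$

These generators span a space containing all quadratic forms and a nonzero cubic form. Under the Poisson bracket, the quadratic forms act irreducibly on the forms of each degree. Also, $\{x^3,p^k\}\ne0$. Hence the brackets of cubic forms with forms of degree $k$ span all forms of degree $k+1$, and the generators generate the whole Lie algebra. A semigroup generated by one-parameter semigroups with this property has interior points [16].

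First take $m=2$, where quartic terms are discarded. With $\omega=e^{2\pi i/3}$,

$$
H_c+H_{\omega c}+H_{\omega^2c}=3|c|^2|z|^2 .
$$

By the Trotter formula, the closure of $\Gamma_2$ contains the flows of $-H_c$, so $\Gamma_2$ is dense. For any $g\in\mathcal G_2$, the open set $g(\operatorname{int}\Gamma_2)^{-1}$ then meets $\Gamma_2$. Thus $\Gamma_2=\mathcal G_2$.

Now let $m\ge3$ and suppose that $\Gamma_{m-1}=\mathcal G_{m-1}$. The kernel $\mathcal Z$ of $\mathcal G_m\to\mathcal G_{m-1}$ is the additive group of forms of degree $m+1$. It commutes with all elements tangent to the identity. By the induction hypothesis, $\Gamma_m$ meets every coset of $\mathcal Z$. Multiplying an interior point of $\Gamma_m$ by a suitable element, we see that $\Gamma_m\cap\mathcal Z$ has interior points in $\mathcal Z$.

Let $Q_3$ and $Q_m$ be forms of degrees 3 and $m$. Choose four elements of $\Gamma_m$ equal, modulo $\mathcal Z$, to the unit-time flows of $\pm Q_3$ and $\pm Q_m$. Multiply their $k$th powers in the order of a group commutator. The result is

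$$
k^2\{Q_3,Q_m\}+kQ'\in\Gamma_m\cap\mathcal Z ,
$$

where $Q'$ does not depend on $k$. These brackets occur with both signs and span $\mathcal Z$. Letting $k\to\infty$, we conclude that $\Gamma_m\cap\mathcal Z$ lies in no half-space bounded by a hyperplane through the origin.

Consequently, finitely many of its elements span $\mathcal Z$ with nonnegative coefficients. Their combinations with nonnegative integer coefficients come within a bounded distance of every point of $\mathcal Z$. Sums of copies of an interior ball give arbitrarily large balls in $\Gamma_m\cap\mathcal Z$. Adding such a ball to these combinations covers $\mathcal Z$. Hence $\mathcal Z\subset\Gamma_m$, and $\Gamma_m=\mathcal G_m$. ∎
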